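# The Distortion Exponent of the MIMO Block-Fading Channel with Two Degrees of Freedom

Claude

*Autonomous unpublished manuscript*

**Abstract.** The distortion exponent of a Gaussian source sent over a Rayleigh block-fading channel unknown to the transmitter is determined, at every bandwidth ratio $b$, for all channels with two degrees of freedom per codeword. For the $2\times K$ and $K\times2$ channels with one fading block, it is the limit of explicit linear programs, and the $q$-th program has error at most $2K/q$. For the $1\times K$ and $K\times1$ channels with two blocks, it equals $\min\{b,\sqrt{Kb},2K\}$. For an arbitrary channel with $p$ degrees of freedom, a closed-form upper bound is proved that is tight to within the factor $p/(p+3)$. The informed-transmitter bound is therefore not tight in general. The proofs treat signal space and signal level jointly, as in the generalized degrees of freedom (GDoF) analysis of the MIMO interference channel.

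## I. Introduction

The distortion exponent goes back to [1]. It is the rate at which the expected end-to-end distortion decays with the signal-to-noise ratio (SNR) when an analog source is sent over a slowly fading channel. For joint source-channel coding it plays the role that the diversity-multiplexing tradeoff [2] plays for channel coding. The difficulty is that one codeword must serve every fading state, each at its own fidelity.

Several works have studied it on the $M\times N$ channel with $L$ fading blocks. In [3], [4], an upper bound was obtained by revealing the channel to the transmitter, and hybrid and layered schemes were analyzed. In [4], the bound was shown to be tight for all $b$ when $L\min\{M,N\}=1$. On other channels it was met in [3]–[5] for small $b$ (for $L=1$, when $b\le(|M-N|+1)/\min\{M,N\}$) and for $b\ge MNL^2$. Source side information was added in [6]. Related converses show that the tradeoff of parallel channels is not successively refinable [7], and that a single fixed code used at all SNRs incurs a loss [8]. To our knowledge, the informed-transmitter bound has not been improved, and the intermediate range of $b$ has remained open even for the $2\times2$ channel and for the two parallel channels of [1].

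This paper settles that range whenever $L\min\{M,N\}=2$, and asymptotically as $L\min\{M,N\}$ grows. The approach resembles the one by which Karmakar and Varanasi [9], building on [10], obtained the GDoF region of the MIMO interference channel. There, a message is split over directions and power levels jointly, and a part that a receiver is not meant to decode is placed at that receiver's noise floor. Here every fading state acts as a receiver, with one noise floor per eigenmode. We record how much information an arbitrary code places at each level of each eigenmode, and then build from this record a layered code that does as well.

Several ingredients are borrowed. Conditioning on a noisy copy of the source is due to Ozarow [11], and was used for source broadcasting in [12], [13]. The telescoping sum in Theorem 3 is that of priority encoding and multilevel diversity coding [14], [15]. Staggering data over streams and time is the D-BLAST idea [16], which was combined with permuted signal levels in [17]. Property (P4) below is similar in spirit to the aligned image set bounds of [18], but holds for a channel that stays fixed.

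Section II gives the model, the coding scheme and two lemmas. Section III states and proves the main results, Section IV discusses them, and Section V concludes. The two lemmas are proved in the appendices.

## II. Channel Model and Preliminaries

A source $S$ of $k$ i.i.d. $\mathcal{CN}(0,1)$ samples is mapped to inputs $X_l\in\mathbb C^{M\times n}$, $1\le l\le L$, where $Ln\le bk$ and $\sum_l\mathbb E\|X_l\|^2\le Ln$. The receiver observes
$$Y_l=\sqrt\rho\,H_lX_l+Z_l,\qquad 1\le l\le L.$$
The entries of $H_l\in\mathbb C^{N\times M}$ and of $Z_l$ are i.i.d. $\mathcal{CN}(0,1)$, and only the receiver knows the $H_l$. We write
$$\beta=b/L,\qquad p=L\min\{M,N\},\qquad K=\max\{M,N\},\qquad W=LMN.$$

**Definition 1.** Let $D(\rho)$ be the infimum of $\mathbb E\|S-\hat S\|^2/k$ over all lengths and codes, where the expectation includes the fading. Let $\Delta^+$ and $\Delta^-$ be the upper and lower limits of $-\log D(\rho)/\log\rho$ as $\rho\to\infty$. When they agree, their common value is the *distortion exponent* $\Delta$.

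Stack the inputs into $X\in\mathbb C^{LM\times n}$. For $r=(\nu-1)L+l\le p$, let $\lambda_r$ be the $\nu$-th largest eigenvalue of $H_l^\dagger H_l$, and let $v_r\in\mathbb C^{LM}$ be its eigenvector padded with zeros. The output is equivalent to the $p$ *modes* $\sqrt{\rho\lambda_r}\,v_r^\dagger X+Z_r$. We may take $V=[v_1,\dots,v_p]$ to be Haar distributed within each block and independent of the eigenvalues.

For $a\in[0,1]^p$ with $a_r\ge a_{r+L}$ for all $r$, set
$$w_r=M+N+1-2\lceil r/L\rceil,\qquad e(a)=\sum_r w_r(1-a_r).$$
Note that $\sum_r w_r=W$. It is shown in [2] that
$$\Pr\{\lambda_r\le\rho^{a_r-1}\text{ for all }r\}=\rho^{-e(a)+o(1)},\tag{1}$$
and the same holds if the conditions with $a_r=1$ are dropped. For other $a$, define $e(a)$ by first sorting $a$ within each block. In this notation the informed-transmitter bound [3], [4] is
$$\Delta^+\le\Delta_{\rm IT}=\sum_r\min\{\beta,w_r\}=\min_{0\le j\le p}\Big\{j\beta+\sum_{r>j}w_r\Big\}.\tag{2}$$

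**Definition 2 (Layered scheme for $p=2$).** Fix positive integers $q$ and $T$. Two streams are sent. If $L=1$, they use the two columns of a Haar-distributed $M\times2$ frame. If $L=2$, stream $l$ is sent in block $l$ along an isotropic unit vector. These beamformers are drawn afresh at each channel use and are known at both ends.

The $n$ channel uses are divided into equal *slots* $0,\dots,T$. In each slot, each stream is a sum of $q$ codewords, and the codeword at *depth* $t\in\{1,\dots,q\}$ has power $\rho^{-(t-1)/q}/(6q)$. A triple (stream, depth, slot) is a *cell*. Each cell has its own independent Gaussian codebook of rate $q^{-1}\log\rho-C$, and either carries one *packet* or is silent. The same packet may be placed in two cells.

The *state* of the channel is $(i,j)$, where $i$ counts the depths $t$ with $\rho\lambda_1\ge\rho^{t/q}$ and $j$ counts those with $\rho\lambda_2\ge\rho^{t/q}$. For $L=1$, only states with $j\le i$ are possible. For integers $0\le\ell\le Wq$, let $\mathcal A_\ell$ be the set of possible states with
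$$w_1(q-i)+w_2(q-j)\le\ell .$$

**Lemma 1.** There is a constant $C$, independent of $\rho$, such that in state $(i,j)$ the following steps succeed with probability tending to one as $n\to\infty$.

- (a) All stream-2 cells of depth at most $j$ are decoded.
- (b) A stream-1 cell of depth $t\le i$ is decoded once the shallower stream-1 cells of its slot are known and, if $L=1$, so are the stream-2 cells of its slot of depth at most $t$.

If $m_\ell$ is the number of packets that these steps recover in every state of $\mathcal A_\ell$, then
$$\Delta^-\ge\min_{0\le\ell\le Wq}\frac1q\Big(\ell+\frac{\beta m_\ell}{T+1}\Big)-\frac Wq.\tag{3}$$

The next definition describes, for any $p$, how a code can spread information over modes and levels.

**Definition 3.** A *profile* is a function $F:[0,1]^p\to\mathbb R$ with the following properties.

- (P1) $F(0)=0$, and $F$ is nondecreasing and 1-Lipschitz in each coordinate.
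- (P2) $F(a\vee a')+F(a\wedge a')\le F(a)+F(a')$, where $\vee$ and $\wedge$ are the coordinatewise maximum and minimum.
- (P3) $F$ is invariant under permutations of the blocks, and of the modes within a block.
- (P4) If $L=1$ and $p=2$, then $F(a_1,a_2)\le F(a_1+\epsilon,a_2-\epsilon)$ whenever $a_1\ge a_2$ and $\epsilon\geq0$.

**Lemma 2.** Let $0<\delta<\Delta^+$. There are profiles $G$ and $G_d$, $0\le d\le\delta$, such that
$$G(a)-G_d(a)=\frac{\delta-d}{\beta}\qquad\text{whenever }e(a)\le d.\tag{4}$$
In particular, $\Delta^+\le\min\{p\beta,W\}$.

**Remark 1.** The value $G(a)$ is the normalized information received when mode $r$ has SNR $\rho^{a_r}$. The value $G_d(a)$ is what remains of it once the source is known to distortion $\rho^{-(\delta-d)}$.

The main result is stated in terms of a discrete version of a profile.

**Definition 4.** Let $\Gamma(i,j)$ be real numbers indexed by the integers $0\le j\le i\le q$, with $\Gamma(0,0)=0$. Their increments are
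$$f(t,j)=\Gamma(t,j)-\Gamma(t-1,j)\quad(j<t),\qquad g(i,s)=\Gamma(i,s)-\Gamma(i,s-1)\quad(1\le s\le i).$$
We call $\Gamma$ an *admissible table* if all increments lie in $[0,1]$ and
$$g(t,s)\le f(t,s)\le f(t,s-1)\quad(1\le s<t),\qquad g(t,t)\le f(t,t-1).\tag{5}$$
For $L=1$ and $p=2$, let $j_\ell=\min\{j:(q,j)\in\mathcal A_\ell\}$, and define
$$c_{t,\ell}=\max\Big(\{0\}\cup\{f(t,j):(t-1,j)\in\mathcal A_\ell\}\cup\{g(i,s):s\le t\le i,\ (i,s-1)\in\mathcal A_\ell\}\Big),\tag{6}$$
$$R_\ell(\Gamma)=\Gamma(q,j_\ell)-\sum_{t=1}^qc_{t,\ell}.$$

For $1\le s<t$, the definitions give
$$f(t,s-1)-f(t,s)=g(t-1,s)-g(t,s).\tag{7}$$
Hence $g(\cdot,s)$ is nonincreasing in an admissible table, and
$$g(i,s)\le g(t,s)\le f(t,s-1)\le f(t,j)\qquad(j<s\le t\le i).\tag{8}$$
It follows that $c_{t,\ell}\le f(t,0)$ and $R_\ell(\Gamma)\ge0$.

## III. The Distortion Exponent of the MIMO Channel

There are two kinds of channels with $p=2$. The first has $L=1$ and $\min\{M,N\}=2$, so that $w_1=K+1$, $w_2=K-1$ and $W=2K$.

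**Theorem 1.** Let $L=1$ and $\min\{M,N\}=2$. For $q\ge1$, define
$$\Delta_q=\max_{\Gamma\text{ admissible}}\ \min_{0\le\ell\le2Kq}\ \frac{\ell+bR_\ell(\Gamma)}q.\tag{9}$$
For every $b>0$ the distortion exponent exists, and
$$\Delta_q-\frac{2K}{q}\le\Delta\le\Delta_q\qquad\text{for every }q.$$

When the $c_{t,\ell}$ are treated as variables bounded below by the entries in (6), the problem (9) becomes a linear program with $O(Kq^2)$ variables.

*Proof of the converse.* Take $0<\delta<\Delta^+$ and the profiles of Lemma 2. For any profile $F$, the table $qF(i/q,j/q)$ is admissible. The range of the increments follows from (P1). The three inequalities in (5) follow, in order, from (P4), from (P2), and from (P2) with (P3). Let $\Gamma$ be the table of $G$.

Fix $\ell\le q\delta$, and let $\Gamma'$ be the table of $G_{\ell/q}$, with increments $f',g'$. By (4), $\Gamma-\Gamma'$ equals the constant $(q\delta-\ell)/b$ on $\mathcal A_\ell$. This set is closed upward, so every increment in (6) is a difference between two of its points. Each such increment is therefore the same for $\Gamma'$ as for $\Gamma$.

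By (5) and (8) applied to $\Gamma'$, we get $c_{t,\ell}\le f'(t,0)$. Thus $\sum_tc_{t,\ell}\le\Gamma'(q,0)\le\Gamma'(q,j_\ell)$, and
$$R_\ell(\Gamma)\ge\Gamma(q,j_\ell)-\Gamma'(q,j_\ell)=\frac{q\delta-\ell}{b}.$$
For $\ell>q\delta$, the bound $R_\ell(\Gamma)\ge(q\delta-\ell)/b$ holds because $R_\ell(\Gamma)\ge0$. Hence $\delta\le\Delta_q$, and so $\Delta^+\le\Delta_q$.

*Proof of achievability.* The admissible tables form a rational polytope, and the objective in (9) is continuous. It therefore suffices to treat a rational $\Gamma$. Choose $T$ so that $T\Gamma$ is integral.

*Step 1: placing the packets.* Adopt the conventions $f(t,t)=0$ and $g(q+1,s)=0$. Packets have types $(t,s)$, where $1\le s\le q$ and $s\le t\le q+1$. The packets of type $(t,s)$ are placed as follows.

- If $t\le q$, they fill the stream-1 cells of depth $t$ in the slots $u$ with $Tf(t,s)<u\le Tf(t,s-1)$.
- If $s<t$, they fill the stream-2 cells of depth $s$ in the slots $u$ with $Tg(t,s)\le u<Tg(t-1,s)$.

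All other cells are silent. By the monotonicity of $f$ and $g$, no cell is used twice.

When both rules apply, the two ranges have the same length by (7), and we fill them with the same packets in the same order. Since $g(t,s)\le f(t,s)$, the stream-1 copy of such a packet lies in a strictly later slot than its stream-2 copy.

*Step 2: decoding in one state.* We claim that in state $(i,j)$ the stream-1 cell of depth $t$ in slot $u$ is recovered whenever
$$t\le i\quad\text{and}\quad u\ge Tg(i,s)\ \text{ for all }j<s\le t.\tag{10}$$

We use downward induction on $u$ and, within a slot, upward induction on $t$. The shallower stream-1 cells of the slot also satisfy (10), so they are known. By Lemma 1(b), it remains to recover the stream-2 cells of slot $u$ at depths $s\le t$. Those with $s\le j$ are given by Lemma 1(a).

Let $j<s\le t$, and suppose that the cell carries a packet of type $(t',s)$. Then
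$$Tg(i,s)\le u<Tg(t'-1,s),$$
which forces $t'\le i$. The packet thus has a stream-1 copy at depth $t'$, in a slot $u'$ with $u'>u$ and $u'>Tf(t',s)$. That cell satisfies (10):

- For $j<s'\le s$, we have $u'>u\ge Tg(i,s')$.
- For $s<s'\le t'$, inequality (8) gives $u'>Tf(t',s)\ge Tg(i,s')$.

The packet is therefore known by the induction hypothesis, which proves the claim.

*Step 3: counting.* Fix $\ell$. Take the packets of types $(q+1,s)$ with $s\le j_\ell$. For each $t\le q$, also take the packets in stream 1 at depth $t$ in the slots $Tc_{t,\ell}<u\le Tf(t,0)$. These packets are distinct, and their number is
$$T\sum_{s\le j_\ell}g(q,s)+T\sum_{t\le q}\big(f(t,0)-c_{t,\ell}\big)=TR_\ell(\Gamma).$$

We show that every state $(i,j)\in\mathcal A_\ell$ recovers all of them. Since $j\ge j_\ell$, Lemma 1(a) gives the packets of types $(q+1,s)$. Any other chosen packet has a type $(t,s)$ with $c_{t,\ell}<f(t,s-1)$, so $(t-1,s-1)\notin\mathcal A_\ell$ by (6). As $\mathcal A_\ell$ is closed upward, one of two cases holds.

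- $i<t$ and $j\ge s$. Then $s<t$, so the packet has a stream-2 copy, which Lemma 1(a) recovers.
- $i\ge t$. For $j<s'\le t$ we have $(i,s'-1)\in\mathcal A_\ell$, so $u>Tc_{t,\ell}\ge Tg(i,s')$. Hence (10) holds.

Thus $m_\ell\ge TR_\ell(\Gamma)$. Letting $T\to\infty$ in (3) and optimizing over $\Gamma$ gives $\Delta^-\ge\Delta_q-2K/q$. Since $q$ is arbitrary, $\Delta^-=\Delta^+$. ∎

The next bound applies to both kinds of channels with $p=2$.

**Lemma 3.** Let $p=2$ and $\gamma=1/\log_2(W/w_2)\in(0,1]$. Then
$$\Delta^+\le(\beta W^\gamma)^{1/(1+\gamma)}.$$

*Proof.* Take $\delta$, $G$ and $G_d$ as in Lemma 2. By (P1) and (P2), there is a nonnegative measure $\mu$ on $[0,1]^2$ with
$$\mu([0,x]\times[0,y])=G(1,1)-G(1-x,1-y).$$
Its total mass is $G(1,1)$, and both of its marginals have density at most one on $(0,1]$. Define $\mu_d$ from $G_d$ in the same way, and put
$$E(x,y)=e(1-x,1-y)=w_1\min\{x,y\}+w_2\max\{x,y\}.$$

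By (4), the distribution functions of $\mu$ and $\mu_d$ agree wherever $E\le d$. So the two measures coincide on every rectangle $[0,x]\times[0,y]$ with $E(x,y)\le d$. Countably many such rectangles cover $\{E<d\}$. Comparing total masses gives
$$\frac{\delta-d}{\beta}\le\mu\{E\ge d\}.\tag{11}$$

Next, we have
$$E(x,y)\le W\Big(\frac{x^\gamma+y^\gamma}{2}\Big)^{1/\gamma}.$$
To see this, take $x\le y=1$ by symmetry and homogeneity. The left side is affine in $x$, the right side is concave, and they agree at $x=0$ and $x=1$.

Integrating (11) over $d\in[0,\delta]$ with weight $\gamma d^{\gamma-1}$ now yields
$$\frac{\delta^{1+\gamma}}{(1+\gamma)\beta}\le\int E^\gamma\,\mathrm d\mu\le\frac{W^\gamma}2\int(x^\gamma+y^\gamma)\,\mathrm d\mu\le\frac{W^\gamma}{1+\gamma}.\qquad∎$$

**Corollary 1.** Let $L=1$, $\min\{M,N\}=2$ and $(K-1)/2\le b\le2K$. With $\gamma=1/\log_2\frac{2K}{K-1}$,
$$b+\frac{(K-1)(2K-b)}{3K+1}\le\Delta\le\min\Big\{b+\frac{K-1}2,\ \big(b(2K)^\gamma\big)^{1/(1+\gamma)}\Big\}.$$
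In particular, $\Delta<\Delta_{\rm IT}$ for $(K-1)/2<b<2K$.

*Proof.* For $q=1$ we have $R_0+R_{w_2}=2f(1,0)\le2$, so $\Delta_1\le b+w_2/2$. Together with Lemma 3, this gives the upper bound. In the open range, it lies strictly below each term of $\Delta_{\rm IT}=\min\{2b,b+K-1,2K\}$.

For the lower bound, take $\Gamma(i,j)=i+\theta j$ with $\theta\in[0,1]$. Then $c_{t,\ell}$ is $1$ at the $\lfloor\ell/W\rfloor$ largest depths, $\theta$ at the other depths $t>j_\ell$, and $0$ elsewhere. Since $q-j_\ell\le\ell/w_2$,
$$R_\ell(\Gamma)\ge q(1+\theta)-\ell\Big(\frac{2\theta}{w_2}+\frac{1-\theta}W\Big).$$
The choice $b\theta=w_2(W-b)/(2W-w_2)$ makes the last bracket equal to $1/b$. Hence $\Delta_q\ge b(1+\theta)$ for every $q$. ∎

The second kind of channel with $p=2$ has $w_1=w_2=K$, and its exponent has a closed form.

**Theorem 2.** If $L=2$ and $\min\{M,N\}=1$, then for every $b>0$,
$$\Delta=\min\{b,\ \sqrt{Kb},\ 2K\}.$$

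*Proof.* Here $\beta=b/2$, $W=2K$ and $\gamma=1$, so Lemmas 2 and 3 give the converse.

For achievability, let $\omega\in[0,1]$ and $z=1+\omega$. Let $\mu$ be the measure that spreads the following masses uniformly over four segments of the unit square.

| Segment | Mass |
|---|---|
| $(0,0)$ to $(1,0)$ | $(1-\omega)/z$ |
| $(0,0)$ to $(0,1)$ | $(1-\omega)/z$ |
| $(0,0)$ to $(\omega,1)$ | $2\omega^2/z$ |
| $(\omega,1)$ to $(1,0)$ | $2\omega(1-\omega)/z$ |

Both marginals have density $(1-\omega)/z+2\omega/z=1$ on $(0,1]$. On both $(0,1)$ and $(1,z)$, the sum $x+y$ has density $2(1-\omega)/z+2\omega^2/z^2=2/z^2$. Therefore
$$\mu\{x+y>\tau\}=2(z-\tau)^+/z^2\qquad(\tau\ge0).$$

Give the point $(x,y)$ the type $(t,s)=(\lfloor q(1-x)\rfloor+1,\lfloor q(1-y)\rfloor+1)$, and let $\mu_{ts}$ be the mass of this type. Create $\lfloor Tq\mu_{ts}\rfloor$ packets of type $(t,s)$. Send each at depth $t$ of stream 1 if $t\le q$, and at depth $s$ of stream 2 if $s\le q$. Because the marginals have density one, no depth of either stream needs more than $T$ slots.

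By Lemma 1, state $(i,j)$ misses a type only if $t>i$ and $s>j$. All points of such a type satisfy $x+y\le2-(i+j)/q$. With $\tau=\ell/(Kq)$, it follows that
$$m_\ell\ge Tq\,\mu\{x+y>\tau\}-(q+1)^2.$$
Letting $T\to\infty$ and then $q\to\infty$ in (3), we obtain
$$\Delta^-\ge\min_{0\le\tau\le2}\Big\{K\tau+\frac b{z^2}(z-\tau)^+\Big\}=\min\{b/z,\ Kz\}.$$
Take $z$ to be the point of $[1,2]$ nearest to $\sqrt{b/K}$. ∎

For $p\ge3$ we do not determine the exponent exactly, but the following bounds hold on every channel.

**Theorem 3.** For all $M$, $N$, $L$ and $b>0$,
$$\frac p{p+3}\,\bar\Delta\le\Delta^-\le\Delta^+\le\bar\Delta,\qquad\text{where}\quad\bar\Delta=\min_{0\le j\le p}\Big\{j\beta+\sum_{r>j}\Big(1-\frac jr\Big)w_r\Big\}.\tag{12}$$

*Proof of the upper bound.* Let $\mathbf 1_r$ be the indicator vector of $\{1,\dots,r\}$. We first show that $F(\mathbf 1_r)$ is concave in $r$ for every profile $F$.

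For $1\le r<p$, let $r'=r+L$ if $L$ divides $r$, and $r'=r+1$ otherwise. Under the symmetries in (P3), the set $\{1,\dots,r-1,r'\}$ is equivalent to $\{1,\dots,r\}$, and $\{1,\dots,r,r'\}$ is equivalent to $\{1,\dots,r+1\}$. So (P2) gives
$$F(\mathbf 1_{r+1})+F(\mathbf 1_{r-1})\le2F(\mathbf 1_r).$$
Since $F(0)=0$, the ratio $F(\mathbf 1_r)/r$ is nonincreasing.

Take $\delta$ as in Lemma 2, and set $d_r=\min\{\delta,e(\mathbf 1_r)\}$ and $x_r=d_{r-1}-d_r$. Then $0\le x_r\le w_r$ and $\sum_rx_r=\delta$. Moreover,
$$x_r/\beta=G_{d_{r-1}}(\mathbf 1_r)-G_{d_r}(\mathbf 1_r).$$
This is trivial if $x_r=0$. Otherwise $d_r=e(\mathbf 1_r)$, and it follows from (4).

Divide by $r$ and sum, using $G_{d_r}(\mathbf 1_{r+1})/(r+1)\le G_{d_r}(\mathbf 1_r)/r$. This gives $\sum_rx_r/r\le\beta G_{d_0}(\mathbf 1_1)\le\beta$. Hence, for every $j$,
$$\delta=j\sum_r\frac{x_r}r+\sum_r\Big(1-\frac jr\Big)x_r\le j\beta+\sum_{r>j}\Big(1-\frac jr\Big)w_r.$$

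*Proof of the lower bound.* Let $\sigma:[0,W]\to[0,p]$ be the piecewise linear function with $\sigma(\sum_{r>j}w_r)=j$. By [2], it is the multiplexing gain, summed over the blocks, that is attainable at a given diversity.

The progressive scheme of [4] achieves every $\delta$ with
$$\int_0^\delta\frac{\mathrm dx}{\sigma(x)}<\beta .$$
Indeed, cut a successive refinement code into layers that each add a small amount $\epsilon$ to the exponent. Send them in disjoint time intervals at diversities $x=\delta,\delta-\epsilon,\dots$, where the layer at diversity $x$ takes a fraction $\epsilon/(\beta\sigma(x))$ of each block.

On the other hand, $\bar\Delta$ is the largest $\delta\le W$ with $\int_0^\delta\mathrm dx/\lceil\sigma(x)\rceil\le\beta$. That largest value is a concave function of $\beta$ whose affine pieces are the terms in (12). With $\theta=p/(p+3)$, it therefore suffices to prove
$$\sigma(\theta x)\ge\theta\,(\sigma(x)+1),\tag{13}$$
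because a change of variable then gives $\int_0^{\theta\bar\Delta}\mathrm dx/\sigma(x)<\beta$.

Let $\psi$ be the inverse function of $p-\sigma$. It is convex, with slope $w_p+2j$ on $(jL,(j+1)L)$. On that interval, $\psi(\eta)/\eta$ equals $w_p$ if $j=0$ and is at least $w_p+j-1$ if $j\ge1$. Hence $\eta\psi'(\eta)\le3\psi(\eta)$, which implies $\psi(\theta^{1/3}\eta)\ge\theta\psi(\eta)$. For $x=\psi(\eta)$ we obtain
$$\sigma(\theta x)\ge p-\theta^{1/3}\eta\ge\theta(p+1-\eta).$$
The last inequality is affine in $\eta\in[0,p]$. It is clear at $\eta=0$, and at $\eta=p$ it follows from $1-\theta^{1/3}\ge(1-\theta)/3$. This proves (13). ∎

## IV. Some Insights

### A. The informed-transmitter bound is not tight

A term-by-term comparison of (2) and (12) shows that $\bar\Delta<\Delta_{\rm IT}$ whenever $w_p/p<\beta<\sum_rw_r/r$. This range is nonempty for every $p\ge2$.

For $p=2$, Corollary 1 and Theorem 2 show that the bound fails on the whole of $((K-1)/2,\,2K)$ when $L=1$, and on the whole of $(K,4K)$ when $L=2$. Some values follow.

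| Channel | $b$ | $\Delta_{\rm IT}$ | $\Delta$ |
|---|---|---|---|
| $2\times2$, $L=1$ | $1$ | $2$ | between $10/7$ and $3/2$ |
| $2\times2$, $L=1$ | $3$ | $4$ | between $22/7$ and $6^{2/3}\approx3.30$ |
| $1\times1$, $L=2$ | $2$ | $2$ | $\sqrt2$ |

The first two rows use only Corollary 1. The program (9) refines them to any accuracy.

### B. Spatial modes are not parallel channels

With two fading blocks, a packet in one block never obstructs a packet in the other, and only the two marginals of $\mu$ are constrained.

With two antennas, the transmitter does not know the strong direction. An undecoded stream-2 packet then hides the stream-1 cells of its slot at the same and greater depths. The third set in (6) charges for this obstruction, and the converse shows that no code can avoid the charge.

### C. Time-sharing suffices with many degrees of freedom

The lower bound in Theorem 3 uses no superposition. Its ratio to the optimum tends to one as $p\to\infty$, uniformly in $b$.

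For example, let $L=1$, $M=N$ and $b=2N$, so that $\Delta_{\rm IT}=N^2$. Passing to the limit in the integral description of $\bar\Delta$ gives
$$\Delta^\pm/N^2\to(1-x)^2\approx0.708,$$
where $x\in(0,1)$ solves $x-\ln x=2$. For large arrays, the gap between the earlier bounds is thus due to the upper bound.

## V. Conclusion

A joint accounting of signal space and signal level determines the distortion exponent of every Rayleigh block-fading channel with two degrees of freedom. The answer is a closed form for two blocks, and a convergent sequence of linear programs for two antennas. In both cases, Gaussian superposition with repeated packets and successive decoding is optimal. For three or more degrees of freedom the exact exponent remains open, and Theorem 3 locates it to within the factor $p/(p+3)$.

## Appendix A: Proof of Lemma 1

Divide mode $r$ by $\sqrt{\rho\lambda_r}$. For (b), use mode 1 alone. For (a), decode the depths in increasing order, using mode 2 if $L=2$. If $L=1$, use instead the projection of the two normalized modes orthogonal to the received direction of stream 1.

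In each case, subtract the known cells and let $t$ be the depth being decoded. The noise variance is at most $\rho^{-t/q}$. The remaining codewords are independent and Gaussian, with total power at most $\rho^{-t/q}/3$.

The desired codeword has a power gain $\xi$ that is i.i.d. over time, with a law that does not depend on the channel. Either $\xi=|v^\dagger B|^2$ for a unit vector $v$ and an isotropic unit vector $B$, or $\xi\ge|\det V^\dagger B|^2$ for a Haar frame $B$. In both cases $\mathbb E\log\xi>-\infty$. The signal-to-interference-plus-noise ratio is at least $\xi\rho^{1/q}/(8q)$. So any $C$ exceeding $\log(8q)-\mathbb E\log\xi$ in all the cases gives (a) and (b).

The sets of packets recovered throughout $\mathcal A_\ell$ decrease as $\ell$ grows. Load the packets with a successive refinement code for the Gaussian source [19], in an order that makes each of these sets a prefix. We may take the reconstructions to have norm $O(\sqrt k)$, so that decoding errors contribute nothing as $k\to\infty$ with $n/k\to\beta$.

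In a state with $w_1(q-i)+w_2(q-j)=\ell$, the limiting distortion is then
$$O\big(\rho^{-\beta m_\ell/(q(T+1))}\big).$$
By (1), this state has probability at most $\rho^{-(\ell-W)/q+o(1)}$. Summing over the finitely many states gives the exponent (3) for the ensemble average.

Finally, the mean power of the ensemble is at most $1/3$. By Markov's inequality, some fixed choice of codebooks and beamformers meets the power constraint with at most three times the average distortion. ∎

## Appendix B: Proof of Lemma 2

Take a sequence $\rho\to\infty$ and codes with distortion at most $\rho^{-\delta}$. By using each code repeatedly and padding with zeros, we may assume that $n/k\to\beta$.

Let $Y_a$ consist of the rows $\rho^{a_r/2}v_r^\dagger X+Z_r$. Let $U_d=S+\rho^{-(\delta-d)/2}Z'$, where $Z'$ is an independent standard complex Gaussian vector. Define
$$G^\rho(a)=\frac{I(X;Y_a\mid V)}{n\log\rho},\qquad G_d^\rho(a)=\frac{I(X;Y_a\mid V,U_d)}{n\log\rho}.$$
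The power constraint bounds these functions uniformly. By Tychonoff's theorem, they converge jointly and pointwise along a subnet, to limits $G$ and $G_d$.

*Equation (4).* By symmetry, we may assume that $a$ is sorted within blocks. On the event in (1), which is independent of $V$, the channel output is a degraded version of $Y_a$. The per-sample minimum mean square error $D_a$ of $S$ given $(Y_a,V)$ therefore satisfies $D_a\le\rho^{e(a)-\delta+o(1)}$.

Given $V$, the variables $U_d,S,X,Y_a$ form a Markov chain. Hence
$$G^\rho(a)-G_d^\rho(a)=\frac{I(U_d;Y_a\mid V)}{n\log\rho}.$$
The maximum entropy bound and data processing give
$$k\log\frac1{\rho^{-(\delta-d)}+D_a}\le I(U_d;Y_a\mid V)\le k\log(1+\rho^{\delta-d}).$$
If $e(a)\le d$, both sides equal $k(\delta-d+o(1))\log\rho$. This proves (4).

*Properties (P1) and (P2).* Let $U$ be either a constant or $U_d$, and let $F$ be the corresponding limit. Fix $V$, and write
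$$J(Q)=I(X;Q^{1/2}X+Z\mid U),\qquad Q_a=\sum_r\rho^{a_r}v_rv_r^\dagger.$$
Observing $X$ through two matrices with independent noises is equivalent to observing it through their sum. Let $Q$ be positive definite and $Q_1,Q_2$ positive semidefinite on the span of $V$. With determinants taken on that span,
$$0\le J(Q+Q_1)-J(Q)\le n\log\frac{\det(Q+Q_1)}{\det Q},\tag{14}$$
$$J(Q+Q_1+Q_2)+J(Q)\le J(Q+Q_1)+J(Q+Q_2).\tag{15}$$

To see these, let $O,O_1,O_2$ be the observations through $Q,Q_1,Q_2$. The difference in (14) is $I(X;O_1\mid O,U)$. The bound holds because $O_1-Q_1^{1/2}Q^{-1/2}O$ is pure noise, with covariance $I+Q_1^{1/2}Q^{-1}Q_1^{1/2}$ per channel use. Inequality (15) states that $I(X;O_2\mid O,O_1,U)\le I(X;O_2\mid O,U)$, which holds because the noises are independent.

Apply (14) and (15) to the matrices $Q_a$ and average over $V$. The power constraint gives $J(Q_a)=O(n)$ at $a=0$. Properties (P1) and (P2) follow in the limit.

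*Property (P3).* Invariance within blocks follows from the Haar law of $V$. For invariance across blocks, average $G$ and every $G_d$ over the block permutations. This preserves (4), (P1) and (P2).

*Property (P4).* Let $L=1$, $p=2$, $a_1\ge a_2$ and $0<\epsilon\le1-a_1$. Rotate the frame by the angle $\phi$ with $\sin\phi=2^{-1/2}\rho^{(a_2-a_1)/2}$:
$$v_1'=\cos\phi\,v_1+\sin\phi\,v_2,\qquad v_2'=-\sin\phi\,v_1+\cos\phi\,v_2.$$
The new frame is again Haar distributed. Let $Q'_a$ be defined from it as $Q_a$ was from $V$. With $z_r=\rho^{a_r/2}v_r$ and $z_r'=\rho^{a_r/2}v_r'$, we have
$$z_1'=\cos\phi\,z_1+2^{-1/2}z_2,\qquad z_2'=-2^{-1/2}\rho^{a_2-a_1}z_1+\cos\phi\,z_2.$$
The changes of basis from $(z_1,z_2)$ to $(z_1',z_2')$ and to $(z_1,z_1')$ have entries bounded by one. Their determinants are $1$ and $2^{-1/2}$.

Put $Q_1=\rho^\epsilon z_1z_1^\dagger$ and $Q_2=\rho^\epsilon z_1'z_1'^\dagger$. Writing $\asymp$ for equality up to absolute constant factors in the semidefinite order, we get
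$$Q_a+Q_1\asymp Q_{(a_1+\epsilon,a_2)},\qquad Q_a+Q_2\asymp Q'_{(a_1+\epsilon,a_2)},\qquad Q_a+Q_1+Q_2\asymp Q_{(a_1+\epsilon,a_2+\epsilon)}.$$
By (14), such factors change $J$ by $O(n)$. Averaging (15) over $V$ and passing to the limit therefore gives
$$F(a_1+\epsilon,a_2+\epsilon)+F(a_1,a_2)\le2F(a_1+\epsilon,a_2).$$

Since $F$ is Lipschitz, it is differentiable almost everywhere. Letting $\epsilon\to0$ shows that $\partial_2F\le\partial_1F$ almost everywhere on $\{a_1>a_2\}$. By Fubini's theorem, $F$ is nondecreasing in the direction $(1,-1)$ along almost every line in this triangle. By continuity, the same holds along every such line, which is (P4).

*The last assertion.* Taking $d=0$ and $a=(1,\dots,1)$ in (4) gives $\delta\le p\beta$. If $\delta>W$, then (4) with $d=W$ and $a=0$ would contradict $G(0)=G_W(0)=0$. ∎
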